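\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Analyticity of parabolic evolutions by an elliptic lifting]{Analyticity of parabolic evolutions with time-dependent coefficients by an elliptic lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Escauriaza, Montaner and Zhang on the space-time analyticity, up to the boundary and near the initial time, of solutions to parabolic equations of order $2m$ with time-dependent coefficients. The solution is continued to complex times and multiplied by an exponential in a second complex variable; the product solves an elliptic equation whose constants do not depend on time.
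\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain of class $C^{2m-1,1}$ and $Q=\Omega\times(0,1)$. The subject of this note is the size, for small $t$, of the derivatives of solutions to
\begin{equation}\label{problem}
\begin{cases}
\p_tu+\cL u=0,&\text{in }\Omega\times(0,1],\\
u=Du=\dots=D^{m-1}u=0,&\text{on }\p\Omega\times(0,1].
\end{cases}
\end{equation}
Here $\cL=(-1)^m\sum_{|\mu|\le 2m}a_\mu(x,t)\p_x^\mu$ and, for some $0<\varrho\le1$,
\begin{equation}\label{parabolic}
\sum_{|\mu|=2m}a_\mu(x,t)\xi^\mu\ge\varrho|\xi|^{2m}\ \text{ in }Q\times\R^n,\qquad
\sum_{|\mu|\le2m}\|a_\mu\|_{L^\infty(Q)}\le\varrho^{-1}.
\end{equation}
Solutions are understood to lie in $L^2(Q)$ and in $W^{2m,1}_2(\Omega\times(s,1))$ for every $s>0$.

As in \cite{EMZ2}, the only parabolic tool is the global Schauder theory. Let $\cW_q$ be the space of functions in $W^{2m,1}_q(Q)$ with zero initial value and zero lateral Dirichlet data, normed by
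\[
\|v\|_{\cW_q}=\|\p_tv\|_{L^q(Q)}+\sum_{|\mu|\le2m}\|\p_x^\mu v\|_{L^q(Q)}.
\]
Given $1<q<\infty$, \cite[Theorem 6]{DK} shows that $\p_t+\cL:\cW_q\to L^q(Q)$ is an isomorphism, provided that the mean oscillations in $x$ of the leading coefficients over small cylinders are sufficiently small; for instance, when these coefficients are continuous or VMO in $x$. In particular,
\begin{equation}\label{schauder}
\|v\|_{\cW_q}\le K\left[\|\p_tv+\cL v\|_{L^q(Q)}+\|v\|_{L^q(Q)}\right],\ \text{ for }v\in\cW_q.
\end{equation}
This is the result invoked in \cite{EMZ2}, and we work in its setting. We use it for finitely many exponents $q$, which depend only on $n$, and $K$ denotes a common bound for the norms of the inverses.

The classical arguments, surveyed in \cite[\S4]{EMZ2}, give for $u(\cdot,t)$ a radius of analyticity of order $t^{1/2m}$ at best. Observability from measurable sets calls for a radius independent of $t$. For time-independent coefficients, such a radius was obtained in \cite{AEWZ,EMZ1} by a reduction to elliptic equations in the spirit of \cite{LO}, at the cost of a factor $e^{1/\rho t^\sigma}$, where
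\[
\sigma=1/(2m-1).
\]
That reduction does not apply to time-dependent coefficients. Escauriaza, Montaner and Zhang \cite{EMZ2} settled this case by a chain of inductions on the time, tangential, mixed and normal derivatives, in norms with weights $t^pe^{-\theta t^{-\sigma}}$.

We show that there is an elliptic reduction in the time-dependent case too. Fix $t$. Once $u$ is known to be holomorphic in time, set
\[
w=e^{\lambda\eta}\,u(x,t+t\zeta),\qquad\lambda=t^{-\sigma},
\]
with $\zeta$ and $\eta$ complex. Since $\lambda^{2m-1}t=1$, the equation becomes $\p_\eta^{2m-1}\p_\zeta w+\cL w=0$, in which no coefficient is large. Being holomorphic, $w$ is also harmonic in $(\zeta,\eta)$. We may therefore add a multiple of $(-\Delta_{\zeta,\eta})^m$ to the operator, and this makes it elliptic. So $w$ has a radius of analyticity independent of $t$, and the factor $e^{1/\rho t^\sigma}$ is just the size of $e^{\lambda\eta}$.

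In any dimension, $B_r$ is the ball of radius $r$ about the origin and $B_r^+$ is its half where the last coordinate is positive. The analyticity assumptions are those of \cite{EMZ2}. We call $B_R(x_0)\cap\p\Omega$ analytic if each of its points is the origin of a Cartesian coordinate system in which
\begin{equation}\label{boundary}
\begin{gathered}
B_\varrho\cap\Omega=B_\varrho\cap\{x_n>\varphi(x')\},\qquad
B_\varrho\cap\p\Omega=B_\varrho\cap\{x_n=\varphi(x')\},\\
\varphi(0)=0,\qquad|\p^\gamma\varphi(x')|\le\varrho^{-1-|\gamma|}|\gamma|!\ \text{ for }|x'|<\varrho,\ \gamma\in\N^{n-1}.
\end{gathered}
\end{equation}
The coefficients are required to satisfy, for all $\gamma\in\N^n$ and $p\in\N$,
\begin{align}
|\p_x^\gamma\p_t^pa_\mu|&\le\varrho^{-1-|\gamma|-p}|\gamma|!\,p!&&\text{in }(B_R(x_0)\cap\overline\Omega)\times[0,1],\label{local}\\
|\p_t^pa_\mu|&\le\varrho^{-1-p}p!&&\text{in }\overline\Omega\times[0,1].\label{global}
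\end{align}

\begin{theorem}\label{main}
Suppose that \eqref{parabolic}, \eqref{local} and \eqref{global} hold for some $x_0\in\overline\Omega$ and $0<R\le1$, and that $B_R(x_0)\cap\p\Omega$ is empty or analytic. Then every solution of \eqref{problem} satisfies
\begin{equation}\label{estimate}
|\p_x^\alpha\p_t^pu(x,t)|\le e^{1/\rho t^{1/(2m-1)}}\rho^{-1-|\alpha|-p}R^{-|\alpha|}t^{-p}(|\alpha|+p)!\,\|u\|_{L^2(Q)}
\end{equation}
for $x\in B_{R/2}(x_0)\cap\overline\Omega$, $0<t\le1$, $\alpha\in\N^n$ and $p\in\N$. The constant $0<\rho\le1$ depends only on $\varrho$, $m$, $n$ and the global data $K$, $\Omega$.

If the Schauder theory is replaced by the sole assumption that \eqref{schauder} holds for $q=2$, then \eqref{estimate} holds with $\rho=\rho(\varrho,m,n,K)$ and an additional factor $R^{-n/2}$.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem 1]{EMZ2}, where the dependence on the global data is left implicit. We add the second because the proof in \cite{EMZ2} uses only the exponent $q=2$. That proof ends with a Sobolev embedding on a ball of radius comparable to $R$, which costs the same power of $R$; the generic constants in \cite[\S2]{EMZ2} are allowed to depend on $R$. The other exponents serve here only to remove this power.
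\end{remark}

\begin{remark}
The proof gives slightly more: the exponential in \eqref{estimate} can be replaced by $t^{-n-2}e^{(R^{2m}/t)^\sigma/\rho}$. See \eqref{goal}.
\end{remark}

Theorem \ref{main} is proved in Section \ref{S:proof}, and Section \ref{S:history} discusses the origin of the ingredients. Two standard auxiliary lemmas are proved in Section \ref{S:appendix}, so that no result on analytic regularity, elliptic or parabolic, is taken for granted.

\section{Proof of Theorem \ref{main}}\label{S:proof}
The letter $N$ denotes constants with the same dependence as $\rho$; they never depend on $R$, $t$ or the order of differentiation. We write
\[
u_p=\frac{\p_t^pu}{p!},\qquad\cL_j=\frac{(-1)^m}{j!}\sum_{|\mu|\le2m}(\p_t^ja_\mu)\,\p_x^\mu ,
\]
so that $u_0=u$ and $\cL_0=\cL$. After $p$ differentiations in time, the equation reads
\begin{equation}\label{recursion}
(p+1)u_{p+1}+\sum_{j=0}^p\cL_ju_{p-j}=0.
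\end{equation}
We begin with analyticity in time.

\begin{lemma}\label{L:time}
Assume \eqref{global}, and \eqref{schauder} for some $2\le q<\infty$. Let $u$ be a solution of \eqref{problem} that lies in $W^{2m,1}_q(\Omega\times(s,1))$ for all $s>0$. Then $u\in C^\infty((0,1];W^{2m}_q(\Omega))$, and for $0<t\le1$ the functions $u_p(t)$ have zero Dirichlet data and satisfy \eqref{recursion} and
\[
\|u_p(t)\|_{W^{2m}_q(\Omega)}\le N^{p+1}t^{-p-2}\|u\|_{L^q(\Omega\times(t/2,1))},\qquad N=N(\varrho,K).
\]
\end{lemma}

\begin{proof}
Let $0<s<1$, $\tau=(t-s)_+$ and $\|\cdot\|=\|\cdot\|_{L^q(Q)}$. Suppose that $u_0,\dots,u_p$ are of class $W^{2m,1}_q$ away from $t=0$, with zero lateral data. Then \eqref{recursion} holds, that is, $(\p_t+\cL)u_p=-\sum_{j=1}^p\cL_ju_{p-j}$. Hence $f_h=(u_p(t)-u_p(t-h))/h$ and $(\p_t+\cL)f_h$ stay bounded in $L^q(\Omega\times(s,1))$ as $h\downarrow0$. By \eqref{schauder}, $\tau f_h$ stays bounded in $\cW_q$, so $u_{p+1}$ has the same regularity and lateral data. This proves the qualitative statements.

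Put $v_p=\tau^{p+1}u_p\in\cW_q$ and $V_p=\sum_{|\mu|\le2m}\|\p_x^\mu v_p\|$. By \eqref{schauder},
\[
V_0\le2K\|u\|_{L^q(\Omega\times(s,1))}.
\]
For $p\ge1$, \eqref{recursion} with the indices $p-1$ and $p$ gives
\[
p\,\tau^pu_p=-\sum_{j=0}^{p-1}\tau^j\cL_jv_{p-1-j},\qquad
(\p_t+\cL)v_p=(p+1)\tau^pu_p-\sum_{j=1}^p\tau^j\cL_jv_{p-j}.
\]
Let $S_p=\sum_{j=1}^p\varrho^{-j}V_{p-j}$. Since $\|\cL_jv_i\|\le\varrho^{-1-j}V_i$ and $\tau\le1$, the first identity gives $p\|\tau^pu_p\|\le S_p$. The second and \eqref{schauder} then give
\[
V_p\le K\left[(p+2)\|\tau^pu_p\|+\varrho^{-1}S_p\right]\le4K\varrho^{-1}S_p.
\]
By induction, $V_p\le\varrho^{-p}(1+4K/\varrho)^pV_0$. Finally, integrating in time the identity $\p_t(\tau^{p+2}u_p)=(p+2)v_p+(p+1)v_{p+1}$, we get
\[
(t-s)^{p+2}\|u_p(t)\|_{W^{2m}_q(\Omega)}\le(p+2)(V_p+V_{p+1}),\ \text{ for }s<t\le1,
\]
and we take $s=t/2$.
\end{proof}

The next two lemmas are proved in the Appendix. The first is the classical elliptic estimate of \cite{MN}. From now on, $G_r$ stands either for $B_r$ (the interior case) or for $B_r^+$ (the boundary case).

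\begin{lemma}\label{L:elliptic}
Let $P=\sum_{|\mu|\le2m}b_\mu(X)\p^\mu$ have complex coefficients which satisfy, in $G_1\subset\R^d$ and for some $0<\kappa\le1$,
\[
\operatorname{Re}\sum_{|\mu|=2m}b_\mu(i\xi)^\mu\ge\kappa|\xi|^{2m},\qquad|\p^\beta b_\mu|\le\kappa^{-1-|\beta|}|\beta|!,
\]
for all $\xi\in\R^d$ and $\beta\in\N^d$. Let $w\in H^{2m}(G_1)$ solve $Pw=0$, with $w=\dots=D^{m-1}w=0$ on $\{X_d=0\}$ in the boundary case. Then, with $C=C(\kappa,m,d)$,
\[
|\p^\alpha w|\le C^{1+|\alpha|}|\alpha|!\,\|w\|_{L^2(G_1)}\ \text{ in }\overline{G_{1/2}},\ \text{ for all }\alpha\in\N^d.
\]
\end{lemma}

The second is needed only to remove the factor $R^{-n/2}$.

\begin{lemma}\label{L:boot}
Let $q=2n+2$. In the setting of the Schauder theory, solutions of \eqref{problem} lie in $W^{2m,1}_q(\Omega\times(s,1))$ for all $s>0$, and
\[
\|u\|_{L^q(\Omega\times(t/2,1))}\le Nt^{-n}\|u\|_{L^2(Q)},\ \text{ for }0<t\le1.
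\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<t\le1$ and $x_*\in B_{R/2}(x_0)\cap\overline\Omega$. Lemma \ref{L:time} with $q=2$ gives
\begin{equation}\label{taylor1}
\|u_p(t)\|_{H^{2m}(\Omega)}\le N^{p+1}t^{-p-2}\|u\|_{L^2(Q)}.
\end{equation}
In particular,
\begin{equation}\label{taylor2}
R^{-n/2}\|u_p(t)\|_{L^2(B_R(x_0)\cap\Omega)}\le N^{p+1}t^{-p}M
\end{equation}
with $M=R^{-n/2}t^{-2}\|u\|_{L^2(Q)}$. In the setting of the Schauder theory we can also use Lemma \ref{L:boot}, Lemma \ref{L:time} with $q=2n+2$ and the embedding $W^{2m}_q(\Omega)\subset L^\infty(\Omega)$. They give \eqref{taylor2} with $M=t^{-n-2}\|u\|_{L^2(Q)}$. Since $R\le1$ and $t^{-n-2}\le Ne^{t^{-\sigma}}$, both assertions of the theorem follow once we show that
\begin{equation}\label{goal}
|\p_x^\alpha\p_t^pu(x_*,t)|\le N^{1+|\alpha|+p}e^{N(R^{2m}/t)^\sigma}R^{-|\alpha|}t^{-p}(|\alpha|+p)!\,M.
\end{equation}

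\smallskip
{\it Local coordinates}: let $c=c(\varrho,n)>0$ be small. If $\operatorname{dist}(x_*,\p\Omega)\ge c^2R$, move the origin to $x_*$ and put $r=c^2R$, $G_r=B_r$. Otherwise, take the coordinates \eqref{boundary} at a boundary point nearest to $x_*$, replace $x_n$ by $x_n-\varphi(x')$, and put $r=cR$, $G_r=B_r^+$. In either case $G_r$ represents a subset of $B_R(x_0)\cap\Omega$ and $x_*\in\overline{G_{r/2}}$. In the second case, the flat part of $\p G_r$ represents a piece of $\p\Omega$.

The change of variables does not involve time. It and its inverse extend holomorphically, with bounded derivatives, to complex balls whose radius depends only on $\varrho$ and $n$. Therefore it preserves \eqref{parabolic}, \eqref{local} and \eqref{recursion}--\eqref{goal} on $G_r$, up to the values of the constants. For \eqref{local} and \eqref{goal}, recall that for fixed $p$ these bounds amount to a bound for the spatial Taylor series on a complex ball, of radius $1/N$ and $R/N$ respectively, and that $|\alpha|!\,p!\le(|\alpha|+p)!\le2^{|\alpha|+p}|\alpha|!\,p!$. We keep the same notation in the new variables.

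\smallskip
{\it Complex time}: for $x\in G_r$ and $\zeta=\zeta_1+i\zeta_2$, define
\[
U(x,\zeta)=\sum_{p\ge0}u_p(x,t)(\delta t\zeta)^p,\qquad
A_\mu(x,\zeta)=\sum_{p\ge0}\frac{\p_t^pa_\mu(x,t)}{p!}(\delta t\zeta)^p,
\]
where $\delta=1/N$ is small. By \eqref{taylor1} and \eqref{local}, both series converge for $|\zeta|\le2$, the first one in $H^{2m}(G_r)$. In the boundary case, $U$ has zero Dirichlet data on $\{x_n=0\}$. Comparing powers of $\zeta$, \eqref{recursion} says that
\begin{equation}\label{complex}
\frac1{\delta t}\,\p_\zeta U+(-1)^m\sum_{|\mu|\le2m}A_\mu\p_x^\mu U=0.
\end{equation}
For $|\zeta|\le1$, \eqref{taylor2}, \eqref{local} and Cauchy's inequalities in $\zeta$ give
\begin{equation}\label{bounds}
r^{-n/2}\|U(\cdot,\zeta)\|_{L^2(G_r)}\le NM,\qquad
|\p_x^\gamma\p_\zeta^jA_\mu|\le2\varrho^{-1-|\gamma|}|\gamma|!\,j!.
\end{equation}
Also $|A_\mu(x,\zeta)-a_\mu(x,t)|\le2\delta\varrho^{-2}$, so that for small $\delta$
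\begin{equation}\label{real}
\operatorname{Re}\sum_{|\mu|=2m}A_\mu(x,\zeta)\xi^\mu\ge\tfrac\varrho2|\xi|^{2m},\ \text{ for }\xi\in\R^n.
\end{equation}

\smallskip
{\it The lifting}: let $\eta=\eta_1+i\eta_2$ and set
\[
w(\zeta,\eta,y)=e^{\lambda\eta}\,U(ry,\zeta),\qquad\lambda=\left(\frac{r^{2m}}{\delta t}\right)^{\sigma}.
\]
We regard $w$ as a function of the real variables $X=(\zeta_1,\zeta_2,\eta_1,\eta_2,y)$ in $G_1\subset\R^{n+4}$. It lies in $H^{2m}(G_1)$, has zero Dirichlet data on $\{y_n=0\}$ in the boundary case, and satisfies $\|w\|_{L^2(G_1)}\le Ne^\lambda M$ by \eqref{bounds}.

Let $\Delta'$ be the Laplacian in the first four variables. Because $w$ is holomorphic in $\zeta$ and $\eta$,
\[
\Delta'w=0\qquad\text{and}\qquad\p_{\eta_1}^{2m-1}\p_{\zeta_1}w=\frac{r^{2m}}{\delta t}\,e^{\lambda\eta}\,\p_\zeta U(ry,\zeta).
\]
Thus \eqref{complex} shows that $Pw=0$, where
\[
P=2(-\Delta')^m+\p_{\eta_1}^{2m-1}\p_{\zeta_1}+(-1)^m\sum_{|\mu|\le2m}r^{2m-|\mu|}A_\mu(ry,\zeta)\,\p_y^\mu .
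\]
By \eqref{real}, the real part of the principal symbol of $P$ at $(\theta,\xi)\in\R^4\times\R^n$ is at least
\[
2|\theta|^{2m}-|\theta_3^{2m-1}\theta_1|+\tfrac\varrho2|\xi|^{2m}\ge2^{-m}\varrho\left(|\theta|^2+|\xi|^2\right)^m.
\]
Together with \eqref{bounds} and $r\le1$, this means that $P$ satisfies the hypotheses of Lemma \ref{L:elliptic} with $\kappa=\kappa(\varrho,m,n)$. Consequently,
\[
r^{|\alpha|}(\delta t)^p\,|\p_x^\alpha\p_t^pu(x_*,t)|=|\p_y^\alpha\p_{\zeta_1}^pw(0,0,x_*/r)|\le N^{1+|\alpha|+p}(|\alpha|+p)!\,e^\lambda M.
\]
Since $c^2R\le r\le R$, this is \eqref{goal}. The bounds are locally uniform in $t$, so all these derivatives are classical and continuous up to the boundary.
\end{proof}

\section{Historical remarks and comments}\label{S:history}
Theorem \ref{main} is due to Escauriaza, Montaner and Zhang \cite{EMZ2}, who had left it open in \cite{EMZ1}. We know of no other proof. As they point out, the interior case with $p=0$ also follows from Eidelman's holomorphic extension of the fundamental solution \cite{Eidelman}. Later works such as \cite{DZ,DP} concern analyticity in time, and \cite{BT} treats the Cauchy problem in the whole space.

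Analyticity in time is classical \cite{Yosida,Shirota,Komatsu,KT}, and Lemma \ref{L:time} is a variant of \cite[Lemma 2]{EMZ2}, proved by the same kind of induction. It is the only step that the two proofs share. The lifting replaces Lemmas 3--6 of \cite{EMZ2} and the exponentially weighted Schauder estimates on which they rest. What remains of their tangential and normal inductions is the unweighted, parameter-free Lemma \ref{L:elliptic}. That lemma is due to Morrey and Nirenberg \cite{MN}, and our proof follows their method, with nested balls of a fixed step as in \cite[\S7.5]{Hormander}.

The closest precedents for the lifting are \cite{LO,AEWZ,EMZ1}. In \cite{EMZ1}, for example, each eigenfunction in the expansion of $u$ is multiplied by its own exponential in a new variable, which requires an operator independent of time. Trading a large parameter for derivatives in a new variable is a device of Agmon \cite{Agmon}. The observation that a solution which is holomorphic in time satisfies an elliptic equation is also old: as far as we recall it goes back to the period of \cite{Yosida,Komatsu}, and we claim no priority for it. Used alone, it leaves a first order coefficient of size $1/t$ in the equation. What appears to be new is the use of a second complex variable to turn this term into $\p_\eta^{2m-1}\p_\zeta$, a bounded part of the principal symbol.

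The applications to observability and null-controllability in \cite[Theorems 2--4]{EMZ2} use Theorem \ref{main} only through its statement. On the other hand, the lifting needs analyticity in time, so it does not give the variants for coefficients that are not analytic in time described in \cite[Remark 1]{EMZ2}.

\section{Appendix}\label{S:appendix}

\begin{proof}[Proof of Lemma \ref{L:elliptic}]
Write $\|\cdot\|_r=\|\cdot\|_{L^2(G_r)}$ and assume that $\|w\|_1=1$. We use two textbook facts about the Dirichlet problem for strongly elliptic operators with smooth coefficients \cite{Nirenberg,ADN}. First, $w\in C^\infty(\overline{G_r})$ for $r<1$. Second, there is $C_0=C_0(\kappa,m,d)\ge1$ such that
\begin{equation}\label{H2m}
\sum_{|\mu|\le2m}h^{|\mu|}\|\p^\mu v\|_r\le C_0\left[h^{2m}\|Pv\|_{r+h}+\|v\|_{r+h}\right]
\end{equation}
when $0<r<r+h\le1$ and $v\in H^{2m}(G_{r+h})$ has, in the boundary case, zero Dirichlet data on $\{X_d=0\}$. This is the local $H^{2m}$ estimate, rescaled to balls and half balls of radius comparable to $h$ and summed over a covering with bounded overlap.

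Fix $0<h<1$. We claim that there are $A,B\ge1$, depending only on $\kappa$, $m$ and $d$, such that
\begin{equation}\label{claim}
[\alpha]:=h^{|\alpha|}\|\p^\alpha w\|_{1-|\alpha|h}\le C_0A^{|\alpha|}B^{\alpha_d},\ \text{ when }|\alpha|h<1.
\end{equation}
For $|\alpha|\le2m$ this follows from \eqref{H2m}. For $k=|\alpha|>2m$ we argue by induction on $k$ and, for fixed $k$, on $\alpha_d$. Below, $C\ge1$ depends only on $\kappa$, $m$ and $d$, and not on $A$ or $B$.

Split $\alpha=\gamma+\nu$, with $|\nu|=2m$ and $\nu_d=\min(\alpha_d,2m)$. By Leibniz's rule,
\[
P\p^\gamma w=-\sum_{|\mu|\le2m}\ \sum_{0<\beta\le\gamma}\binom\gamma\beta\p^\beta b_\mu\,\p^{\gamma-\beta+\mu}w.
\]
When $|\beta|=j$, the derivative of $w$ on the right has order at most $k-j$, and order at most $\gamma_d+2m$ in $X_d$. Moreover,
\[
\sum_{\beta\le\gamma,\ |\beta|=j}\binom\gamma\beta j!\,h^j=\binom{|\gamma|}jj!\,h^j\le(kh)^j\le1.
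\]
So, if $A\ge2/\kappa$, the induction hypothesis gives
\begin{equation}\label{commutator}
h^k\|P\p^\gamma w\|_{1-(k-1)h}\le CB^{\gamma_d+2m}\sum_{j\ge1}\kappa^{-j}A^{k-j}\le CA^{k-1}B^{\gamma_d+2m}.
\end{equation}

If $\alpha_d<2m$, then $\gamma_d=0$ and $\p^\gamma w$ inherits the boundary conditions of $w$. From \eqref{H2m} with $r=1-kh$ and \eqref{commutator},
\[
[\alpha]\le C_0\left(h^k\|P\p^\gamma w\|_{1-(k-1)h}+[\gamma]\right)\le CA^{k-1}B^{2m}.
\]
If $\alpha_d\ge2m$, then $\nu=2me_d$, $|b_\nu|\ge\kappa$ and
\[
b_\nu\p^\alpha w=P\p^\gamma w-\sum_{\mu\ne\nu}b_\mu\p^{\gamma+\mu}w.
\]
Each derivative in the last sum has order at most $k$, and order less than $\alpha_d$ in $X_d$. Hence
\[
[\alpha]\le C\left(A^{k-1}B^{\alpha_d}+A^kB^{\alpha_d-1}\right).
\]
The choice $B=2C$, $A=\max(2/\kappa,B^{2m+1})$ closes the induction in both cases.

For $|\alpha|=k\ge1$, \eqref{claim} with $h=1/(4k)$ yields
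\[
\|\p^\alpha w\|_{3/4}\le C_0(4ABk)^k\le C_0(4eAB)^kk!.
\]
The lemma follows from the embedding $H^d(G_{3/4})\subset C(\overline{G_{3/4}})$ and the inequality $(k+d)!\le2^{k+d}k!\,d!$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:boot}]
Let $1/q_j=1/2-j/(2n+2)$ for $0\le j\le n$, so that $q_0=2$ and $q_n=q$. For $0<s<1$, let $g_j=(t-s)^ju$ when $t>s$ and $g_j=0$ otherwise. Then $g_{j+1}\in\cW_2$ and $(\p_t+\cL)g_{j+1}=(j+1)g_j$. If $g_j\in L^{q_j}(Q)$, existence in $\cW_{q_j}\subset\cW_2$ and uniqueness in $\cW_2$ show that
\[
g_{j+1}\in\cW_{q_j},\qquad\|g_{j+1}\|_{\cW_{q_j}}\le N\|g_j\|_{L^{q_j}(Q)}.
\]
For $j<n$, Sobolev's inequality in $\R^{n+1}$ gives $\cW_{q_j}\subset W^1_{q_j}(Q)\subset L^{q_{j+1}}(Q)$. Iterating, we get $g_{n+1}\in\cW_q$ and $\|g_n\|_{L^q(Q)}\le N\|u\|_{L^2(Q)}$. For the stated inequality, take $s=t/4$.
\end{proof}

\end{document}
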